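\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\prX}{\mathrm{X}}
\newcommand{\uK}{\mathrm{K}}
\newcommand{\Khat}{\widehat{\mathrm{K}}}

\begin{document}

\title{A short proof of Brudno's theorem for amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moriakov showed that, over a computable group with a computable regular symmetric F{\o}lner monotiling, almost every word of an ergodic subshift has asymptotic Kolmogorov complexity equal to the Kolmogorov--Sinai entropy. We give a short, elementary proof. The upper bound comes from counting words with prescribed pattern frequencies by Shearer's inequality. The lower bound is then needed only on average, and follows from Fatou's lemma.
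\end{abstract}

\maketitle

\section{Introduction}

Brudno's theorem \cite{Br} expresses the entropy of an ergodic subshift $\bfX=(\prX,\mu,\N)$ through a single typical word: for $\mu$-a.e.\ $\omega$,
\[
\limsup_{n\to\infty}\frac{\uK(\omega|_{\{1,\dots,n\}})}{n}=h(\bfX),
\]
where $\uK$ is Kolmogorov complexity and $h$ is Kolmogorov--Sinai entropy. Versions for $\Z^d$ are due to Simpson \cite{Si} and to Fuda and Tonozaki \cite{FT}. Moriakov \cite[Theorem 3.1]{Mo} proved the formula for computable groups with a computable regular symmetric F{\o}lner monotiling. Our aim is to give a simple proof of his theorem, stated below as Theorem \ref{thm.main}.

In \cite{Mo} the lower bound for the complexity comes from the Shannon--McMillan--Breiman theorem for amenable groups \cite{Li}. For the upper bound the word is cut into tiles, after a shift chosen to make the tile frequencies favourable. This requires a separate proof that asymptotic complexity is shift-invariant. Alpeev \cite{Al} later treated all computable amenable groups, and obtained the lower limit as well as the upper one. His upper bound rests on Seward's finite generator theorem \cite{Se} and on the monotonicity of complexity under factor maps. Day \cite{Da} studied random points of computable measures, again using the Shannon--McMillan--Breiman theorem.

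Two observations make these tools unnecessary for Theorem \ref{thm.main}. First, the translates of \emph{any} finite set $S$ cover each point of the group exactly $|S|$ times. By Shearer's inequality this is as good as a tiling for counting words with given frequencies of $S$-patterns, and we get the upper bound at every generic point. Second, a function that is at most $h(\bfX)$ almost everywhere and has integral at least $h(\bfX)$ equals $h(\bfX)$ almost everywhere. So it suffices to prove the lower bound on average, which only requires counting programs.

The ingredients are classical, and what we contribute is their combination. Describing a word by its frequencies and its rank among the words with those frequencies is the encoding of \cite{Br,Mo}. Shearer's inequality appeared in \cite{CGFS}. Its chain rule proof and its application to the translates of a finite set can be found in Downarowicz, Frej and Romagnoli \cite{DFR}, where they yield the infimum rule for entropy. Averaging the translates of a uniformly random word and using concavity is the idea of Misiurewicz's proof of the variational principle \cite{Mi}; see \cite[Chapter 9]{KL} for amenable groups. The comparison of mean complexity with Shannon entropy is also well known \cite{LC}.

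Section \ref{s.prelim} contains the definitions and the fact that almost every word is generic. The theorem is proved in Section \ref{s.main}, with the lower bound in Part A and the upper bound in Part B.

\section{Preliminaries}
\label{s.prelim}

\subsection{Amenable groups and entropy}

Throughout, $\Gamma$ is a countably infinite group, $\Lambda$ is a finite alphabet, and logarithms are to base $2$. A sequence $(F_n)_{n\ge1}$ of nonempty finite subsets of $\Gamma$ is a \textbf{F{\o}lner sequence} if $|gF_n\triangle F_n|=o(|F_n|)$ for all $g\in\Gamma$. In that case $|F_n|\to\infty$, and
\begin{equation}\label{eq.folner}
|S^{-1}F_n\,\triangle\,F_n|=o(|F_n|)\quad\text{for every nonempty finite }S\subseteq\Gamma.
\end{equation}
The sequence is \textbf{two-sided} if also $|F_ng\triangle F_n|=o(|F_n|)$ for all $g$. It is \textbf{tempered} if $|\bigcup_{i<n}F_i^{-1}F_n|=O(|F_n|)$.

The group acts on $\Lambda^\Gamma$ by $(g\omega)(x)=\omega(xg)$, so the pattern $(g\omega)|_S$ records the letters of $\omega$ on $Sg$. A \textbf{subshift} is a closed invariant set $\prX\subseteq\Lambda^\Gamma$. Given an invariant probability measure $\mu$ on $\prX$, we write $\bfX=(\prX,\mu,\Gamma)$, and for finite $S$ we let $\mu_S$ be the distribution of $\omega|_S$.

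We denote by $H$ the Shannon entropy of a probability vector or of a random variable with finitely many values, and use only its basic properties. The partition of $\prX$ according to the letter at the identity is generating. Hence, by the Kolmogorov--Sinai theorem \cite[Theorem 9.8]{KL}, the entropy of $\bfX$ is given along any F{\o}lner sequence by
\begin{equation}\label{eq.entropy}
h(\bfX)=\lim_{n\to\infty}\frac{H(\mu_{F_n})}{|F_n|}.
\end{equation}

A word $\omega$ is \textbf{generic} for $\mu$ along $(F_n)$ if
\[
\frac{|\{g\in F_n:(g\omega)|_S=v\}|}{|F_n|}\longrightarrow\mu_S(v)
\quad\text{for all finite }S\subseteq\Gamma\text{ and all }v\in\Lambda^S.
\]

\subsection{Regular F{\o}lner monotilings}

A \textbf{F{\o}lner monotiling} $([F_n,\calZ_n])_{n\ge1}$ consists of a F{\o}lner sequence $(F_n)$ and sets $\calZ_n\subseteq\Gamma$ such that, for each $n$, the translates $F_nz$, $z\in\calZ_n$, partition $\Gamma$. Following \cite{Mo}, it is called \textbf{symmetric} if $\calZ_n^{-1}=\calZ_n$ for all $n$, and \textbf{regular} if
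\begin{enumerate}
\item[(a)] $(F_n)$ is tempered and two-sided;
\item[(b)] for each $k$, each probability measure-preserving action of $\Gamma$ and each bounded measurable $f$, the averages $|F_n|^{-1}\sum_{z\in F_n\cap\calZ_k}f(z\omega)$ converge almost everywhere as $n\to\infty$;
\item[(c)] $|F_n|/\log n\to\infty$;
\item[(d)] each $F_n$ contains the identity.
\end{enumerate}

The next lemma is a special case of Lindenstrauss's pointwise ergodic theorem (see Remark \ref{rem.tempered}). Since condition (b) is assumed, it also has a direct proof.

\begin{lemma}\label{lem.generic}
If $([F_n,\calZ_n])_{n\ge1}$ is a regular F{\o}lner monotiling and $\mu$ is ergodic, then $\mu$-a.e.\ word is generic along $(F_n)$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator of a cylinder, and put $\tilde f(\omega)=\sum_{s\in F_1}f(s\omega)$. Each $g\in\Gamma$ is uniquely of the form $sz$ with $s\in F_1$ and $z\in\calZ_1$. Hence, by \eqref{eq.folner},
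\[
\sum_{g\in F_n}f(g\omega)=\sum_{s\in F_1}\ \sum_{z\in s^{-1}F_n\cap\calZ_1}f(sz\omega)
=\sum_{z\in F_n\cap\calZ_1}\tilde f(z\omega)+o(|F_n|).
\]
By (b), the averages $|F_n|^{-1}\sum_{g\in F_n}f(g\omega)$ converge almost everywhere. Their limit is invariant because $(F_n)$ is two-sided, so it is almost everywhere constant. The constant is $\int f\,d\mu$ by bounded convergence. As there are only countably many cylinders, the lemma follows.
\end{proof}

\subsection{Computable groups and Kolmogorov complexity}

A \textbf{computable group} is a group identified with a decidable subset of $\N$ in such a way that multiplication is computable. Inverses can then be computed by search. A sequence $(F_n)$ of finite subsets is \textbf{canonically computable} if some algorithm, on input $n$, lists $F_n$ and halts. A F{\o}lner monotiling is \textbf{computable} if $(F_n)$ is canonically computable and the relation $g\in\calZ_n$ is decidable.

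A \textbf{decompressor} is a partial computable map from binary strings, called programs, to finite strings over $\Lambda$. Fix an optimal one, and let $\uK(w)$ be the length of the shortest program from which it produces $w$. Optimality means that for every decompressor $A$ there is a constant $c_A$ such that $\uK(w)\le j+c_A$ whenever $A$ produces $w$ from a program of length $j$.

For a nonempty finite set $F\subseteq\Gamma\subseteq\N$, we regard a word $w\in\Lambda^F$ as a string by reading $F$ in increasing order. Writing out the letters and counting the programs give, respectively,
\begin{equation}\label{eq.trivial}
\uK(w)\le c|F|\qquad\text{and}\qquad|\{w\in\Lambda^F:\uK(w)=j\}|\le2^j,
\end{equation}
where $c$ is independent of $F$ and $w$. The \textbf{asymptotic complexity} of $\omega\in\Lambda^\Gamma$ along $(F_n)$ is
\[
\Khat(\omega)=\limsup_{n\to\infty}\frac{\uK(\omega|_{F_n})}{|F_n|}.
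\]
Each quotient depends on finitely many letters of $\omega$, so $\Khat$ is measurable.

\section{Brudno's theorem}
\label{s.main}

\begin{thm}[Moriakov]\label{thm.main}
Suppose that the computable group $\Gamma$ has a computable regular symmetric F{\o}lner monotiling $([F_n,\calZ_n])_{n\ge1}$. Then for every subshift $\prX\subseteq\Lambda^\Gamma$ and every ergodic invariant probability measure $\mu$ on $\prX$, the asymptotic complexity along $(F_n)$ satisfies
\[
\Khat(\omega)=h(\bfX)\quad\text{for $\mu$-a.e.\ }\omega\in\prX.
\]
\end{thm}

We deduce this from Theorems \ref{thm.lower} and \ref{thm.upper}. In both of them $\Gamma$ is a computable group, $(F_n)$ is a F{\o}lner sequence, and $\mu$ is an invariant probability measure on a subshift $\prX$.

\subsection{Part A: the lower bound on average}

\begin{thm}\label{thm.lower}
We have $\int\Khat\,d\mu\ge h(\bfX)$.
\end{thm}

\begin{proof}
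View $W=\omega|_{F_n}$ as a random variable on $(\prX,\mu)$. By \eqref{eq.trivial}, $\uK(W)$ takes at most $c|F_n|+1$ values, and given $\uK(W)=j$ there are at most $2^j$ possibilities for $W$. Thus
\[
H(\mu_{F_n})=H(\uK(W))+H(W\mid\uK(W))\le\log(c|F_n|+1)+\int\uK(\omega|_{F_n})\,d\mu.
\]
The functions $\uK(\omega|_{F_n})/|F_n|$ are bounded above by $c$. So Fatou's lemma, the last inequality and \eqref{eq.entropy} give
\[
\int\Khat\,d\mu\ \ge\ \limsup_{n\to\infty}\int\frac{\uK(\omega|_{F_n})}{|F_n|}\,d\mu\ \ge\ h(\bfX).\qedhere
\]
\end{proof}

\subsection{Part B: the upper bound at generic words}

Let $S,F\subseteq\Gamma$ be nonempty finite sets, and put $G=S^{-1}F$. The \textbf{$(S,F)$-type} of $\omega\in\Lambda^\Gamma$ is the probability vector $p$ on $\Lambda^S$ defined by
\[
p(v)=\frac{|\{g\in G:(g\omega)|_S=v\}|}{|G|}.
\]
For such a vector $p$, let
\[
T(S,F,p)=\{\sigma|_F:\ \sigma\in\Lambda^\Gamma\text{ has $(S,F)$-type }p\}.
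\]

\begin{lemma}\label{lem.count}
For every $(S,F)$-type $p$,
\[
\log|T(S,F,p)|\le\frac{|G|}{|S|}\,H(p).
\]
\end{lemma}

\begin{proof}
For each word of $T=T(S,F,p)$ choose one extension to $\Gamma$ of type $p$, and let $Y$ be uniformly distributed on these extensions. For $x\in F$ put
\[
a_x=H\bigl(Y(x)\bigm|Y(y):y\in F,\ y<x\bigr).
\]
Since $Y|_F$ is uniform on $T$, the chain rule gives $\sum_{x\in F}a_x=\log|T|$. Now apply the chain rule on $Sg\cap F$. Dropping conditions can only increase entropy, so
\[
H\bigl((gY)|_S\bigr)\ge H\bigl(Y|_{Sg\cap F}\bigr)\ge\sum_{x\in Sg\cap F}a_x .
\]
A point $x\in F$ lies in $Sg$ exactly when $g\in S^{-1}x$, and there are $|S|$ such $g$, all in $G$. Summing over $G$ therefore yields Shearer's inequality
\[
|S|\log|T|\le\sum_{g\in G}H\bigl((gY)|_S\bigr).
\]
Every value of $Y$ has type $p$, so the distributions of $(gY)|_S$, $g\in G$, have average $p$. By concavity of $H$, the last sum is at most $|G|\,H(p)$.
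\end{proof}

\begin{thm}\label{thm.upper}
Assume that $(F_n)$ is canonically computable and that $|F_n|/\log n\to\infty$. Then $\Khat(\omega)\le h(\bfX)$ for every $\omega$ that is generic for $\mu$ along $(F_n)$.
\end{thm}

\begin{proof}
Fix a nonempty finite $S\subseteq\Gamma$. Let $G_n=S^{-1}F_n$, and let $p_n$ be the $(S,F_n)$-type of $\omega$. We describe $\omega|_{F_n}$ by a program with two parts:
\begin{enumerate}
\item the number $n$ and the $|\Lambda|^{|S|}$ integers $|G_n|\,p_n(v)$, each written in binary with its digits doubled and followed by the separator $01$;
\item the lexicographic rank of $\omega|_{F_n}$ in $T(S,F_n,p_n)$, written in binary.
\end{enumerate}
A single decompressor, depending on $S$, reads all such programs. From the first part it computes $F_n$, $G_n$ and $p_n$. The type of a word depends only on its letters in the finite set $SG_n\supseteq F_n$, so the decompressor can list $T(S,F_n,p_n)$ by searching through $\Lambda^{SG_n}$. It then prints the word with the given rank.

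By \eqref{eq.folner} we have $|G_n|/|F_n|\to1$, so the first part has length $O(1+\log n+\log|G_n|)=o(|F_n|)$. Lemma \ref{lem.count} bounds the length of the second part, and optimality gives
\[
\uK(\omega|_{F_n})\le\frac{|G_n|}{|S|}\,H(p_n)+o(|F_n|).
\]
Since $\omega$ is generic, \eqref{eq.folner} also shows that $p_n\to\mu_S$. Dividing by $|F_n|$ and using the continuity of $H$, we obtain
\[
\Khat(\omega)\le\frac{H(\mu_S)}{|S|}.
\]
Take $S=F_k$, let $k\to\infty$ and apply \eqref{eq.entropy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Lemma \ref{lem.generic} and Theorem \ref{thm.upper}, the function $h(\bfX)-\Khat$ is nonnegative almost everywhere. By Theorem \ref{thm.lower} its integral is at most $0$. Hence it vanishes almost everywhere.
\end{proof}

\begin{rem}\label{rem.tempered}
The tilings were used only in Lemma \ref{lem.generic}. Lindenstrauss's theorem \cite{Li} states that for an ergodic action, a tempered F{\o}lner sequence $(F_n)$ and an integrable $f$, the averages $|F_n|^{-1}\sum_{g\in F_n}f(g\omega)$ converge to $\int f\,d\mu$ almost everywhere. With this in place of the lemma, the same proof gives $\Khat=h(\bfX)$ almost everywhere in any computable amenable group, along any canonically computable tempered F{\o}lner sequence with $|F_n|/\log n\to\infty$. This more general statement is contained in \cite[Theorem 1.2]{Al}. The further conclusion of that theorem, concerning the lower limit, is not part of Theorem \ref{thm.main} and is not reproved here.
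\end{rem}

\begin{thebibliography}{CGFS86}

\bibitem[Alp18]{Al}
A. Alpeev, \emph{Kolmogorov complexity and entropy of amenable group actions}, arXiv:1809.01634.

\bibitem[Bru82]{Br}
A. A. Brudno, \emph{Entropy and the complexity of the trajectories of a dynamical system}, Trudy Moskov. Mat. Obshch. \textbf{44} (1982), 124--149.

\bibitem[CGFS86]{CGFS}
F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A \textbf{43} (1986), 23--37.

\bibitem[Day18]{Da}
A. R. Day, \emph{Algorithmic randomness for amenable groups}, arXiv:1802.03831.

\bibitem[DFR15]{DFR}
T. Downarowicz, B. Frej and P.-P. Romagnoli, \emph{Shearer's inequality and infimum rule for Shannon entropy and topological entropy}, arXiv:1502.07459.

\bibitem[FT17]{FT}
T. Fuda and M. Tonozaki, \emph{Brudno's theorem for $\Z^d$ (or $\Z^d_+$) subshifts}, Inform. and Comput. \textbf{253} (2017), 155--162.

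\bibitem[KL16]{KL}
D. Kerr and H. Li, \emph{Ergodic Theory: Independence and Dichotomies}, Springer, 2016.

\bibitem[LC78]{LC}
S. K. Leung-Yan-Cheong and T. M. Cover, \emph{Some equivalences between Shannon entropy and Kolmogorov complexity}, IEEE Trans. Inform. Theory \textbf{24} (1978), 331--338.

\bibitem[Lin01]{Li}
E. Lindenstrauss, \emph{Pointwise theorems for amenable groups}, Invent. Math. \textbf{146} (2001), 259--295.

\bibitem[Mis76]{Mi}
M. Misiurewicz, \emph{A short proof of the variational principle for a $\Z_+^N$ action on a compact space}, Ast\'erisque \textbf{40} (1976), 147--157.

\bibitem[Mor15]{Mo}
N. Moriakov, \emph{Computable F{\o}lner monotilings and a theorem of Brudno II}, arXiv:1510.03833. Journal version: \emph{Computable F{\o}lner monotilings and a theorem of Brudno}, Ergodic Theory Dynam. Systems, published online 2020.

\bibitem[Sew19]{Se}
B. Seward, \emph{Krieger's finite generator theorem for actions of countable groups I}, Invent. Math. \textbf{215} (2019), 265--310.

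\bibitem[Sim15]{Si}
S. G. Simpson, \emph{Symbolic dynamics: entropy $=$ dimension $=$ complexity}, Theory Comput. Syst. \textbf{56} (2015), 527--543.

\end{thebibliography}

\end{document}
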